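\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\mC}{\mathcal C}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\eL}{\mathcal L}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simultaneously badly approximable translates]{Simultaneously badly approximable translates: the dependence on the number of translations}
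\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal order of growth in Cassels's theorem on simultaneously badly approximable translates, for Lagrange constants and rational translations. Given any $r$ rationals, there is a real number whose $r$ translates all have Lagrange constant at most $54r$. The bound is independent of the denominators, and the order $r$ cannot be lowered. The same bound holds for any $r$ rational M\"obius transformations, so the minimum of the $n$-Lagrange spectrum is at most $54$ times the number of divisors of $n$. We also give a uniform lower bound for the Hausdorff dimension of the set of solutions.

In contrast, we prove that no linear bound holds in the original form of Cassels's theorem, where the inequalities are required for every denominator. There the optimal constant lies between multiples of $r\log\log r/\log\log\log r$ and $r\log r$, and the lower bound is already forced by rational translations.
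\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $\|x\|$ be the distance from $x\in\RR$ to the nearest integer, and set
\[
k(x):=\limsup_{q\to\infty}\frac1{q\|qx\|},\qquad m(x):=\sup_{q\geq1}\frac1{q\|qx\|},
\]
both being $\infty$ for $x\in\QQ$. Thus $k(x)$ is the {\em Lagrange constant} of $x$, we have $k(x)\leq m(x)$, and both are finite exactly when $x$ is badly approximable. Extending a theorem of Hall~\cite{Hal47}, Cassels~\cite{Cas56} proved in 1956 that any $r$ translates can be made badly approximable at once, with a constant depending only on $r$. In other words,
\[
M(r):=\sup_{\substack{F\subset\RR\\ |F|= r}}\ \inf_{x\in\RR}\ \max_{\lambda\in F}m(x+\lambda)
\]
is finite. His bound is quadratic in $r$. The counterpart for Lagrange constants and rational translations is
\[
K(r):=\sup_{\substack{F\subset\QQ\\ |F|= r}}\ \inf_{x\in\RR}\ \max_{\lambda\in F}k(x+\lambda)\ \leq\ M(r).
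\]

The qualitative statement was greatly extended by Davenport~\cite{Dav64} and by Schmidt's theory of winning sets~\cite{Sch66}. For positive Hausdorff dimension with a fixed constant, see~\cite[Theorem~1.13]{Ts26a}. If $F\subset\frac1Q\ZZ$, then the infimum in the definition of $K(r)$ is at most $3Q$, and it is at least $p$ if $F=\{0,\frac1p,\dots,\frac{p-1}p\}$ for a prime $p$~\cite[Theorem~1.1 and the proof of Proposition~5.3]{Ts26b}. Hence $K(r)$ and $M(r)$ grow at least linearly. Upper bounds in terms of $Q$ say nothing about this growth, because $Q$ can be arbitrarily large for fixed $r$. Is linear growth the truth? We show that the answer is yes for $K(r)$ and no for $M(r)$.

Matrices act on $\RR\cup\{\infty\}$ as M\"obius transformations, $\dim_H$ is Hausdorff dimension, and the constants implied by $\ll$ and $\gg$ are absolute.

\begin{theo}\label{thm:Lagrange}
There is an absolute constant $C$ with the following property. Let $g_1,\dots,g_r\in\PGL(2,\QQ)$ and
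\[
E(t):=\{x\in\RR\setminus\QQ: k(g_ix)\leq t\textrm{ for all }1\leq i\leq r\}.
\]
Then
\begin{enumerate}[label=(\roman*)]
\item the quadratic irrationals in $E(54r)$ are dense in $\RR$,
\item for every $t\geq54r$ and every nonempty open interval $I$,
\[
\dim_H(E(t)\cap I)\geq1-C\,\frac rt\log\frac tr .
\]
\end{enumerate}
Moreover, if $r\geq2$ and $p_r$ is the largest prime not exceeding $r$, then
\[
r/2<p_r\leq K(r)\leq54r.
\]
\end{theo}
\begin{proof}
Combine Propositions~\ref{prop:Mobius} and~\ref{prop:Sharp}.
\end{proof}

Once small denominators are taken into account, the growth is strictly faster.

\begin{theo}\label{thm:Uniform}
For all sufficiently large $r$, we have
\[
\frac{r\log\log r}{\log\log\log r}\ll M(r)\ll r\log r .
\]
The lower bound remains valid if only sets $F\subset\QQ$ are allowed in the definition of $M(r)$. In particular, $M(r)/r\to\infty$.
\end{theo}
\begin{proof}
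Combine Corollary~\ref{cor:UniformLower} and Proposition~\ref{prop:UniformUpper}.
\end{proof}

\begin{rema}
The new part of Theorem~\ref{thm:Uniform} is the lower bound. The upper bound is a direct application of the method of Peres and Schlag~\cite{PS10}, included for comparison. It also gives $K(r)\ll r\log r$, and Theorem~\ref{thm:Lagrange} removes this logarithm. Two questions are not settled here: the exact order of $M(r)$, and whether $K(r)$ stays linear when irrational translations are allowed.
\end{rema}

The upper bounds in Theorem~\ref{thm:Lagrange} come from a statement about approximation with congruence weights. For $N\in\NN$, let
\[
\mV_N:=\{(p,q)\in(\ZZ/N\ZZ)^2:\gcd(p,q,N)=1\}.
\]
A {\em weight (of level $N$)} is a function $w:\mV_N\to(0,\infty)$ with $w(-v)=w(v)$. We also regard it as a function on the primitive vectors of $\ZZ^2$. Its {\em mean} $\overline w$ is its average over $\mV_N$. For irrational $x$, define
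\[
k_w(x):=\limsup_{p/q\to x}\frac{w(p,q)}{q|qx-p|},\qquad E_w(t):=\{x\in\RR\setminus\QQ:k_w(x)\leq t\},
\]
where $p/q$ runs over fractions in lowest terms with $q>0$. Note that $k_1=k$. The golden ratio gives $\inf_xk_w(x)\leq\sqrt5\max w$. The point of the next theorem is that the maximum can be replaced by the mean, at every level.

\begin{theo}\label{thm:Weights}
There is an absolute constant $C$ such that, for every weight $w$,
\begin{enumerate}[label=(\roman*)]
\item\label{it:Quad} the quadratic irrationals in $E_w(54\overline w)$ are dense in $\RR$,
\item\label{it:Dim} for every $t\geq54\overline w$ and every nonempty open interval $I$,
\[
\dim_H(E_w(t)\cap I)\geq1-C\,\frac{\overline w}t\log\frac t{\overline w}.
\]
\end{enumerate}
\end{theo}

\noindent We prove this in Section~\ref{sec:Cutting}. We cut the modular surface of level $N$ along Farey edges, in such a way that every geodesic violating one of the required inequalities crosses a cut. The number of cuts is governed by $\overline w$. When it is small compared with the Euler characteristic, a closed geodesic survives. The lower bound in Theorem~\ref{thm:Uniform} is independent of this and uses a two-step covering argument from coding theory.

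\subsection{Preliminaries}\label{subsec:Prelim}
Let $\HH$ be the hyperbolic upper half-plane. A {\em Farey edge} is a geodesic joining fractions $p/q$ and $p'/q'$ with $|pq'-p'q|=1$, where $\infty=1/0$. These edges tile $\HH$ by ideal triangles, and the dual graph $\mT$ of the tiling is a $3$-regular tree. We identify Farey edges with edges of $\mT$. A Farey edge {\em separates} two irrationals if the geodesic joining them crosses it. The edges separating two distinct irrationals form a bi-infinite line in $\mT$, and so do the edges ending at a given point of $\QQ\cup\{\infty\}$. See~\cite{Ser85}.

The group $\SL(2,\ZZ)$ acts transitively on $\mV_N$. Hence, for $N\mid N'$, all fibers of $\mV_{N'}\to\mV_N$ have the same size, and raising the level of a weight does not change its mean.

Let $N\geq3$, let $\Gamma_N$ be the image in $\PSL(2,\ZZ)$ of the principal congruence subgroup of level $N$, and let $\mu$ be its index. We use the following standard facts. The group $\Gamma_N$ is normal and torsion-free. The surface $\Gamma_N\backslash\HH$ has area $\pi\mu/3$ and has $\mu/N$ cusps, each of width $N$. The cusps correspond to the elements of $\mV_N/\{\pm1\}$ via $p/q\mapsto\pm(p,q)$. Since $\PSL(2,\ZZ)$ is transitive on Farey triangles and on Farey edges, with stabilizers of order $3$ and $2$,
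\begin{equation}\label{eqn:Euler}
\Gamma_N\backslash\mT\textrm{ has }\mu/3\textrm{ vertices and }\mu/2\textrm{ edges}.
\end{equation}
Finally, if $\gamma\in\SL(2,\ZZ)$ has first column $(p,q)^{\mathsf T}$, then, for irrationals $x,x'$,
\begin{equation}\label{eqn:Width}
|\gamma^{-1}x-\gamma^{-1}x'|=\frac{|x-x'|}{|qx-p|\,|qx'-p|}.
\end{equation}

\subsection{The weight of a rational M\"obius transformation}
Represent $g\in\PGL(2,\QQ)$ by an integer matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with coprime entries, and let $D:=|ad-bc|$. For a primitive vector $(p,q)$, define
\[
e(p,q):=\gcd(ap+bq,cp+dq),\qquad w_g(p,q):=\frac{e(p,q)^2}D.
\]
The first assertion of the next lemma is the known transformation law for approximation coefficients; see~\cite[Section~3]{LS97} and~\cite[Lemma~1.5]{Ts26b}. The second assertion is what makes our bounds independent of $D$.

\begin{lemm}\label{lemm:Mean}
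We have $k(gx)=k_{w_g}(x)$ for every irrational $x$. Moreover, $w_g$ is a weight of level $D$ and $\overline{w_g}=1$.
\end{lemm}
\begin{proof}
Write $(ap+bq,cp+dq)=e(p,q)\cdot(P,Q)$. For $p/q$ close to $x$ we have $Q\neq0$ and
\[
\frac1{|Q|\,|Q\,gx-P|}=\frac{w_g(p,q)}{q|qx-p|}\cdot\frac{q|cx+d|}{|cp+dq|}.
\]
The last factor tends to $1$ as $p/q\to x$. Since $g$ is a homeomorphism of $\RR\cup\{\infty\}$ that permutes $\QQ\cup\{\infty\}$, the first assertion follows.

Multiplying $g$ on the left by an element of $\GL(2,\ZZ)$ does not change $e$, and multiplying on the right only changes variables. By the Smith normal form we may therefore assume $g=\left(\begin{smallmatrix}1&0\\0&D\end{smallmatrix}\right)$. Then $e(p,q)=\gcd(p,D)$, so $w_g$ has level $D$. By the Chinese remainder theorem, it suffices to compute the mean when $D=\ell^n$ is a prime power. For $1\leq j\leq n$, the proportion of $(p,q)\in\mV_D$ with $\ell^j\mid p$ is $1/(\ell^{j-1}(\ell+1))$. Hence the mean of $e^2$ is
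\[
1+\sum_{j=1}^n\frac{\ell^{2j}-\ell^{2j-2}}{\ell^{j-1}(\ell+1)}=1+\sum_{j=1}^n(\ell^j-\ell^{j-1})=D.\qedhere
\]
\end{proof}

\section{Cutting along Farey edges}\label{sec:Cutting}
This section contains the proof of Theorem~\ref{thm:Weights}.

\subsection{Cuts for one cusp}
We first block all geodesics of Euclidean diameter greater than $h$, using $O(1/h)$ Farey edges per unit length. For small $h$ we cannot simply take all edges of diameter about $h$ or more, since their number is of order $h^{-1}\log h^{-1}$.

\begin{lemm}\label{lemm:LocalCuts}
Let $h>0$ and $\ell(h):=\max(1,\lfloor h\rfloor)$. There exists a set $\mS_h$ of Farey edges such that
\begin{enumerate}[label=(\roman*)]
\item\label{it:Count} $\mS_h$ is invariant under $z\mapsto z+\ell(h)$ and consists of at most $9\ell(h)/h$ orbits,
\item\label{it:Vertical} $\mS_h$ contains an edge ending at $\infty$,
\item\label{it:Sep} any two irrationals $y,y'$ with $|y-y'|>h$ are separated by an edge of $\mS_h$.
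\end{enumerate}
\end{lemm}
\begin{proof}
If $h\geq1$, take the edges joining $\infty$ to the multiples of $\ell(h)$. They form one orbit, and the three properties follow from $\ell(h)\leq h<2\ell(h)$.

Let $h<1$. Consider a word $\mathbf a=(a_1,\dots,a_n)$ of positive integers, with $n\geq0$. Let $p_j/q_j:=[0;a_1,\dots,a_j]$, where $p_0/q_0=0/1$ and $p_{-1}/q_{-1}=1/0$. For $i\geq1$, put
\[
s_i:=\frac{ip_n+p_{n-1}}{iq_n+q_{n-1}},\qquad d_i:=\left|s_i-\frac{p_n}{q_n}\right|=\frac1{q_n(iq_n+q_{n-1})}\leq\frac1{iq_n^2},
\]
and let $e_i(\mathbf a)$ be the Farey edge joining $p_n/q_n$ to $s_i$. All the $s_i$ lie on the same side of $p_n/q_n$, and an irrational $[0;a_1,\dots,a_n,i,\dots]$ lies strictly between $s_i$ and $s_{i+1}$. Call $i$ {\em marked (for $\mathbf a$)} if $[d_{i+1},d_i)$ contains an integer multiple of $h$. Let $\mS_h$ consist of the integer translates of
\begin{itemize}
\item the edge joining $0$ to $\infty$, and
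\item the edges $e_i(\mathbf a)$ and $e_{i+1}(\mathbf a)$, for every word $\mathbf a$ and every $i$ marked for $\mathbf a$.
\end{itemize}
Then~\ref{it:Vertical} holds.

We prove~\ref{it:Sep}. If an integer lies between $y$ and $y'$, a vertical edge separates them. Otherwise we may assume $y,y'\in(0,1)$. Let $\mathbf a$ be the longest common prefix of their sequences of partial quotients. Let $j$ and $j'$ be the next partial quotients of $y$ and $y'$, where we may assume $j<j'$. Then
\[
d_{j'+1}<\left|y'-\frac{p_n}{q_n}\right|<d_{j'}\leq d_{j+1}<\left|y-\frac{p_n}{q_n}\right|<d_j .
\]
Hence $e_l(\mathbf a)$ separates $y$ from $y'$ whenever $j+1\leq l\leq j'$. Also $d_j-d_{j'+1}>|y-y'|>h$, so some $i$ with $j\leq i\leq j'$ is marked. At least one of $i$ and $i+1$ lies in $[j+1,j']$, which gives~\ref{it:Sep}.

We prove~\ref{it:Count}. Fix $\mathbf a$ and write $q:=q_n$. For each marked $i$, choose a positive integer $m_i$ with $m_ih\in[d_{i+1},d_i)$. The map $i\mapsto m_i$ is injective, and $i\,m_i<1/(hq^2)$. Thus $\min(i,m_i)<1/(q\sqrt h)$. Consequently, there are at most $2/(q\sqrt h)$ marked indices, and there are none unless $q<1/\sqrt h$.

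At most $2q$ words have $q_n=q$. Indeed, a rational in $(0,1)$ has two continued fraction expansions, and for $q=1$ the only words are the empty word and $(1)$. The number of orbits in $\mS_h$ is therefore at most
\[
1+\sum_{1\leq q<1/\sqrt h}2q\cdot2\cdot\frac2{q\sqrt h}\leq1+\frac8h\leq\frac9h.\qedhere
\]
\end{proof}

\subsection{Cuts for a weight}
Fix a weight $w$ and $t>0$. Since $w$ takes finitely many values, we may raise its level $N$ so that $N\geq3$ and $\ell(t/w(v))$ divides $N$ for every $v$. Write $\Gamma:=\Gamma_N$, and let $\mu$ be its index in $\PSL(2,\ZZ)$.

\begin{prop}\label{prop:GlobalCuts}
There exists a $\Gamma$-invariant set $\mC$ of Farey edges such that
\begin{enumerate}[label=(\roman*)]
\item\label{it:GCount} $\mC$ consists of at most $9\mu\overline w/t$ orbits,
\item\label{it:GCusp} every point of $\QQ\cup\{\infty\}$ is an endpoint of an edge of $\mC$,
\item\label{it:GSep} if two distinct irrationals $x,x'$ are separated by no edge of $\mC$, then $\Gamma x\subset E_w(t)$.
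\end{enumerate}
\end{prop}
\begin{proof}
Choose $\gamma_1,\dots,\gamma_{\mu/N}\in\SL(2,\ZZ)$ whose first columns $v_j$ represent $\mV_N/\{\pm1\}$. Put $h_j:=t/w(v_j)$ and
\[
\mC:=\bigcup_{j=1}^{\mu/N}\Gamma\gamma_j\mS_{h_j}.
\]
The translation $z\mapsto z+N$ lies in $\gamma_j^{-1}\Gamma\gamma_j=\Gamma$. By Lemma~\ref{lemm:LocalCuts}~\ref{it:Count}, the set $\mS_{h_j}$ has at most $9N/h_j$ orbits under this translation. So the number of $\Gamma$-orbits in $\mC$ is at most
\[
\sum_{j=1}^{\mu/N}\frac{9N\,w(v_j)}t=\frac{9\mu\overline w}t.
\]
This is~\ref{it:GCount}. Every point of $\QQ\cup\{\infty\}$ has the form $\gamma\gamma_j\infty$ with $\gamma\in\Gamma$, so~\ref{it:GCusp} follows from Lemma~\ref{lemm:LocalCuts}~\ref{it:Vertical}.

Let $x,x'$ be as in~\ref{it:GSep}, and write a reduced fraction as $p/q=\gamma\gamma_j\infty$. Then $w(p,q)=w(v_j)$. The points $(\gamma\gamma_j)^{-1}x$ and $(\gamma\gamma_j)^{-1}x'$ are separated by no edge of $\mS_{h_j}$, so they differ by at most $h_j$. By~\eqref{eqn:Width},
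\[
\frac{w(p,q)}{q|qx-p|}\leq t\,\frac{|x'-p/q|}{|x'-x|}.
\]
Letting $p/q\to x$ gives $k_w(x)\leq t$. As $\mC$ is $\Gamma$-invariant, the same argument applies to every $\Gamma$-translate of the pair $(x,x')$.
\end{proof}

We will pass from one solution to solutions in every interval by the following observation. A nonempty open interval $I$ contains a rational $s$, some parabolic $\gamma\in\Gamma$ fixes $s$, and $\gamma^nx\to s$ for every $x$. Hence
\begin{equation}\label{eqn:Minimal}
\Gamma I=\RR\cup\{\infty\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:Weights}~(i)}
Take $t=54\overline w$ in Proposition~\ref{prop:GlobalCuts}, so that $\mC$ has at most $\mu/6$ orbits. Delete the corresponding edges from $\Gamma\backslash\mT$. By~\eqref{eqn:Euler}, the remaining graph has $\mu/3$ vertices and at least $\mu/2-\mu/6=\mu/3$ edges, so it contains a cycle. This cycle lifts to a bi-infinite line in $\mT$ that contains no edge of $\mC$ and on which some $\gamma\in\Gamma$ acts as a nontrivial translation. It is the only line in $\mT$ invariant under $\gamma$.

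If $\gamma$ were parabolic, this line would consist of all the edges ending at the fixed point of $\gamma$, contradicting Proposition~\ref{prop:GlobalCuts}~\ref{it:GCusp}. Thus $\gamma$ is hyperbolic. Its fixed points $x,x'$ are conjugate quadratic irrationals, and the line consists of the edges separating them. Proposition~\ref{prop:GlobalCuts}~\ref{it:GSep} gives $\Gamma x\subset E_w(54\overline w)$, and $\Gamma x$ is dense by~\eqref{eqn:Minimal}.\qed

\subsection{Proof of Theorem~\ref{thm:Weights}~(ii)}
For a complete hyperbolic surface $Y$, let $\lambda_0(Y)$ be the infimum of the Rayleigh quotient $\int_Y|\nabla f|^2/\int_Yf^2$ over nonzero $f$ in the Sobolev space $W^{1,2}(Y)$. We use the Elstrodt--Patterson--Sullivan formula in the following form.

\begin{lemm}[{\cite{Pat76,Sul84,Sul87}}]\label{lemm:EPS}
Let $\Gamma'$ be a finitely generated torsion-free Fuchsian group whose limit set has Hausdorff dimension $\delta$. Then $\lambda_0(\Gamma'\backslash\HH)$ equals $\delta(1-\delta)$ if $\delta>1/2$, and equals $1/4$ otherwise.
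\end{lemm}

Put $\varepsilon:=\overline w/t\leq1/54$. By enlarging $C$, we may assume that $\varepsilon$ is smaller than any given positive absolute constant. Let $\mC$ be as in Proposition~\ref{prop:GlobalCuts}, regarded now as a closed subset of $\HH$. The function
\[
f(z):=\min(1,\dist(z,\mC))
\]
is $1$-Lipschitz and descends to $Y:=\Gamma\backslash\HH$. Let $U:=\{f<1\}\subset Y$.

We first bound the area of $U$. For $H\geq1$, let $B_H$ be the union of the $\PSL(2,\ZZ)$-translates of $\{\operatorname{Im}z>H\}$. The image of $B_{1/\varepsilon}$ in $Y$ has area $\mu\varepsilon$. A point of $\HH$ outside $B_{1/\varepsilon}$ at which $f<1$ is within distance $1$ of a point of $\mC$ outside $B_{3/\varepsilon}$. The part of a Farey edge outside $B_{3/\varepsilon}$ is a segment of length $2\log(3/\varepsilon)$, and its $1$-neighborhood has area $\ll\log(1/\varepsilon)$. Since $\mC$ has at most $9\mu\varepsilon$ orbits of edges, we obtain
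\[
\area(U)\ll\mu\varepsilon\log(1/\varepsilon).
\]
As $\area(Y)=\pi\mu/3$, it follows for small $\varepsilon$ that
\[
\eta:=\frac{\int_Y|\nabla f|^2}{\int_Yf^2}\leq\frac{\area(U)}{\area(Y)-\area(U)}\ll\varepsilon\log(1/\varepsilon).
\]
In particular, we may assume $\eta<1/4$.

The image of $\mC$ cuts $Y$ into finitely many components. On one of them, say $Y'$, the Rayleigh quotient of $f$ is at most $\eta$. Let $\Omega$ be a component of $\HH\setminus\mC$ lying over $Y'$, and let $\Gamma'$ be its stabilizer in $\Gamma$, so that $\Gamma'\backslash\Omega=Y'$. The group $\Gamma'$ is the fundamental group of a connected subgraph of $\Gamma\backslash\mT$, and hence is finitely generated.

Since $f$ vanishes on $\partial\Omega$, the function equal to $f$ on $\Omega$ and to $0$ elsewhere is Lipschitz and $\Gamma'$-invariant. On $\Gamma'\backslash\HH$ it is bounded and has support of finite area, so it lies in $W^{1,2}$. Therefore $\lambda_0(\Gamma'\backslash\HH)\leq\eta<1/4$. By Lemma~\ref{lemm:EPS}, the limit set of $\Gamma'$ has dimension $\delta>1/2$, and
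\[
1-\delta\leq\eta/\delta\leq2\eta.
\]

Let $Z$ be the set of irrational points of this limit set, so that $\dim_HZ=\delta$. All points of $Z$ are limits of points of $\Omega$, and $\Omega$ lies on one side of each edge of $\mC$. So no edge of $\mC$ separates two points of $Z$, and Proposition~\ref{prop:GlobalCuts}~\ref{it:GSep} gives $\Gamma Z\subset E_w(t)$. Finally, \eqref{eqn:Minimal} and the countability of $\Gamma$ give $\dim_H(\Gamma Z\cap I)=\delta\geq1-2\eta$.\qed

\section{Applications to Lagrange constants}

\subsection{Rational M\"obius images and translates}

\begin{prop}\label{prop:Mobius}
Assertions (i) and (ii) of Theorem~\ref{thm:Lagrange} hold, and $K(r)\leq54r$.
\end{prop}
\begin{proof}
Raise the weights $w_{g_i}$ to a common level and let $w:=w_{g_1}+\cdots+w_{g_r}$. By Lemma~\ref{lemm:Mean}, we have $\overline w=r$ and $k(g_ix)=k_{w_{g_i}}(x)\leq k_w(x)$ for every $i$. Hence $E_w(t)\subset E(t)$, and Theorem~\ref{thm:Weights} gives (i) and (ii). Taking $g_ix=x+\lambda_i$ gives the bound for $K(r)$.
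\end{proof}

The matching lower bound is the inequality in the proof of~\cite[Proposition~5.3]{Ts26b}. We recall its short proof.

\begin{prop}\label{prop:Sharp}
For $r\geq2$, we have $K(r)\geq p_r>r/2$.
\end{prop}
\begin{proof}
The second inequality is Bertrand's postulate. Let $p:=p_r$ and let $x$ be irrational. Consecutive convergents of $px$ have coprime denominators, so infinitely many convergents $a/q$ of $px$ satisfy $p\nmid q$. For each of them, choose $0\leq j<p$ with $p\mid a+jq$. Then
\[
q\left\|q\left(x+\frac jp\right)\right\|\leq\frac qp\,|qpx-a|<\frac1p.
\]
Some $j$ occurs infinitely often, and for it $k(x+j/p)\geq p$. Any set $F$ of $r$ rationals containing $0,\frac1p,\dots,\frac{p-1}p$ therefore shows $K(r)\geq p$.
\end{proof}

\subsection{The minimum of the $n$-Lagrange spectrum}
The {\em $n$-Lagrange spectrum} $\eL_n$ is the set of finite values of $k_w$ for the weight $w(p,q)=\gcd(q,n)$. Dong, Dupont, O'Dorney and Waitkus~\cite{DDOW24} show that it is closed and that, for this weight, $k_w(x)=\max_{d\mid n}k(dx)$. They also compute $\min\eL_n$ for the primes $n<2000$. Let $\tau(n)$ be the number of divisors of $n$.

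\begin{coro}
For every nonempty finite set $S$ of positive rationals, there is a quadratic irrational $x$ with $k(sx)\leq54|S|$ for all $s\in S$. In particular, $\min\eL_n\leq54\,\tau(n)$ for every $n\in\NN$.
\end{coro}
\begin{proof}
Use Theorem~\ref{thm:Lagrange} with the maps $x\mapsto sx$.
\end{proof}

\subsection{Approximation in prescribed residue classes}

\begin{coro}
Let $R\subset\mV_N$ be nonempty with $R=-R$, and let $\rho:=|R|/|\mV_N|$. There is a quadratic irrational $x$ such that
\[
\liminf_{\substack{p/q\to x\\(p,q)\bmod N\,\in R}}q|qx-p|\geq\frac1{55\rho}.
\]
\end{coro}
\begin{proof}
The weight $w:=\mathbf 1_R+\rho/54$ has mean $55\rho/54$. Now use Theorem~\ref{thm:Weights}~\ref{it:Quad}.
\end{proof}

\section{Inequalities for every denominator}
We now prove Theorem~\ref{thm:Uniform}. A lower bound $M(r)\geq T$ amounts to covering $\RR/\ZZ$ by $r$ translates of the set $\{x:m(x)\geq T\}$.

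\subsection{A two-step covering}
A random family of translates covers most of the circle cheaply, because denominators of many different sizes contribute. We make the uncovered part invariant under a large finite subgroup. It can then be covered using a second set of denominators and a covering code in that subgroup. This scheme follows the construction of covering codes by Krivelevich, Sudakov and Vu~\cite{KSV03}.

Both steps use the following elementary fact. Suppose that $V$ is a finite set with a relation ``covers'', and that each element is covered by at least $A$ elements. Form $W\subset V$ by selecting each element independently with probability $\rho$, and let $U$ be the set of elements covered by no element of $W$. Then
\begin{equation}\label{eqn:Random}
\mathbb E|W|=\rho|V|,\qquad\mathbb E|U|\leq e^{-\rho A}|V|.
\end{equation}

\begin{prop}\label{prop:Cover}
There is an absolute constant $C_0$ with the following property. Let $Q$ be a sufficiently large integer, and let $T$ be a positive multiple of $L:=\prod_{p\leq2Q}p$. Then there exists a finite set $\Lambda\subset\QQ/\ZZ$ with
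\[
|\Lambda|\leq C_0\,T\,\frac{\log\log Q}{\log Q}
\]
such that, for every $x\in\RR$, there are $\lambda\in\Lambda$ and $1\leq q\leq2Q$ with $q\|q(x-\lambda)\|\leq1/T$.
\end{prop}
\begin{proof}
Let
\[
L_1:=\prod_{p\leq Q}p,\qquad L_2:=\prod_{Q<p\leq2Q}p,\qquad G_i:=\tfrac1{L_i}\ZZ/\ZZ,
\]
so that $G_1\oplus G_2=\frac1L\ZZ/\ZZ$. Put $n:=4Q^2$ and $J:=\{0,1,\dots,nT/L-1\}$. For $a\in G_1$, $b\in G_2$ and $j\in J$, write
\[
[a,b,j]:=a+b+\frac j{nT}\in\QQ/\ZZ.
\]
Every $x\in\RR/\ZZ$ can be written as $x=[a,b,j]+\theta/(nT)$ with $0\leq\theta<1$. If $\lambda=[a',b',j']$ and $q$ is the order of $(a-a')+(b-b')$, then
\begin{equation}\label{eqn:CoverCriterion}
q\|q(x-\lambda)\|\leq\frac{q^2(|j-j'|+1)}{nT}.
\end{equation}

\medskip
\noindent{\bf Step 1: denominators up to $Q$.}
On $V:=G_1\times J$, say that $(a',j')$ covers $(a,j)$ if the order $q$ of $a-a'$ satisfies $q\leq Q$ and $q^2(|j-j'|+1)\leq n$. Fix $(a,j)$ and a squarefree $q\leq Q$. There are $\varphi(q)$ choices of $a'$ for which $a-a'$ has order $q$. Since $|J|\geq n$, there are at least $\lfloor n/q^2\rfloor\geq n/(2q^2)$ admissible choices of $j'$. So each element of $V$ is covered by at least $nS$ elements, where
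\[
S:=\frac12\sum_{\substack{q\leq Q\\ q\textrm{ squarefree}}}\frac{\varphi(q)}{q^2}\gg\log Q.
\]
To see the last bound, note that $\varphi(q)/q$ and the indicator of the squarefree integers take values in $[0,1]$ and both have mean value $6/\pi^2$. Their product therefore has lower mean value at least $12/\pi^2-1>0$, and partial summation applies.

\medskip
\noindent{\bf Step 2: prime denominators between $Q$ and $2Q$.}
On $G_2$, say that $b'$ covers $b$ if $b-b'$ has order at most $2Q$. Each element is covered by at least
\[
A:=1+\sum_{Q<p\leq2Q}(p-1)
\]
elements, and $Q^2/\log Q\ll A\ll Q^2$ by Chebyshev's estimates. Use~\eqref{eqn:Random} with probability $(\log A)/A$, and adjoin the uncovered elements to the selected ones. This gives a set $B\subset G_2$ that covers all of $G_2$ and has $|B|\leq L_2(1+\log A)/A$. Hence
\[
\beta:=\frac{n|B|}{L_2}\ll(\log Q)^2.
\]

\medskip
\noindent{\bf Step 3: the set of translations.}
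Let $W,U\subset V$ be the random sets of~\eqref{eqn:Random} for the relation in Step~1, with
\[
\rho:=\frac{3\log\log Q}{nS},
\]
which lies in $(0,1)$ for large $Q$. Define
\[
\Lambda:=\{[a,b,j]:(a,j)\in W,\ b\in G_2\}\ \cup\ \{[a,b,j]:(a,j)\in U,\ b\in B\}.
\]
Let $x=[a,b,j]+\theta/(nT)$. If $(a,j)$ is covered by some $(a',j')\in W$, take $\lambda:=[a',b,j']$. Otherwise $(a,j)\in U$, and we take $\lambda:=[a,b',j]$, where $b'\in B$ covers $b$. In both cases $\lambda\in\Lambda$, the order $q$ is at most $2Q$, and the right side of~\eqref{eqn:CoverCriterion} is at most $1/T$.

It remains to bound $|\Lambda|$. Since $L_2|V|=nT$, we obtain from~\eqref{eqn:Random} that
\[
\mathbb E|\Lambda|\leq L_2\,\rho|V|+|B|\,e^{-\rho nS}|V|
=T\left(\frac{3\log\log Q}S+\frac\beta{(\log Q)^3}\right)\ll T\,\frac{\log\log Q}{\log Q}.
\]
Some choice of $W$ does at least as well as the expectation.
\end{proof}

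\begin{coro}\label{cor:UniformLower}
For every sufficiently large $r$, there is a set $F$ of $r$ rationals such that
\[
\inf_{x\in\RR}\max_{\lambda\in F}m(x+\lambda)\gg\frac{r\log\log r}{\log\log\log r}.
\]
\end{coro}
\begin{proof}
Let $Q:=\lfloor\frac14\log r\rfloor$, so that $L\leq4^{2Q}\leq r$. Put
\[
T_0:=\frac{r\log Q}{C_0\log\log Q}.
\]
For large $r$ we have $T_0\geq r\geq L$. Hence the largest multiple $T$ of $L$ not exceeding $T_0$ satisfies $T\geq T_0/2$. The set $\Lambda$ of Proposition~\ref{prop:Cover} has at most $r$ elements. If $F$ is any set of $r$ rationals containing representatives of $-\Lambda$, then $\max_{\lambda\in F}m(x+\lambda)\geq T$ for every $x$.
\end{proof}

\subsection{The upper bound}
The following argument is that of Peres and Schlag~\cite{PS10}, applied to Farey fractions in place of a lacunary sequence.

\begin{prop}\label{prop:UniformUpper}
If $n\geq2$ is an integer with $2^n\geq36rn$, then $M(r)\leq2^n$. Consequently, $M(r)\ll r\log(2r)$.
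\end{prop}
\begin{proof}
Let $F\subset\RR$ have $r$ elements. In this proof $|\cdot|$ denotes Lebesgue measure on sets, and dyadic intervals are half-open subintervals of $[0,1)$. For $j\geq0$, let $O_j$ be the union of the open intervals of radius $2^{-j-n}$ centered at the points $p/q-\lambda$, where $\lambda\in F$ and $2^j\leq q^2<2^{j+1}$. Let $A_j$ be the union of the dyadic intervals of length $2^{-j-n}$ that meet $O_j$. Each center accounts for at most three of these.

For fixed $\lambda$, distinct centers are more than $2^{-j-1}$ apart. So at most three of them lie within $2^{-j-n}$ of a given dyadic interval $I$ of length $2^{-j}$. It follows that
\[
|A_j\cap I|\leq9r2^{-n}|I|.
\]
Put $P_j:=[0,1)\setminus(A_0\cup\dots\cup A_j)$, with $P_j:=[0,1)$ for $j<0$. For $j\geq0$, the set $P_{j-n}$ is a union of dyadic intervals of length $2^{-j}$, and hence
\[
|A_j\cap P_{j-1}|\leq|A_j\cap P_{j-n}|\leq9r2^{-n}|P_{j-n}|.
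\]

We claim that $|P_j|\geq(1-\frac1{2n})|P_{j-1}|$ for all $j$. This is trivial for $j<0$. If it holds for all smaller indices, then $|P_{j-1}|\geq(1-\frac1{2n})^{n-1}|P_{j-n}|\geq\frac12|P_{j-n}|$. Therefore
\[
|A_j\cap P_{j-1}|\leq18r2^{-n}|P_{j-1}|\leq\frac1{2n}|P_{j-1}|,
\]
which proves the claim.

Thus no finite union of the open sets $O_j$ covers $[0,1]$, and by compactness some $x$ lies outside all of them. For this $x$ we have $|x+\lambda-p/q|\geq2^{-n}q^{-2}$ for all $\lambda\in F$, $p\in\ZZ$ and $q\in\NN$. That is, $m(x+\lambda)\leq2^n$ for all $\lambda\in F$. The least admissible $n$ satisfies $2^n\ll r\log(2r)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cas56} J.~W.~S. Cassels, \emph{On a result of Marshall Hall}, Mathematika \textbf{3} (1956), 109--110.

\bibitem{Dav64} H. Davenport, \emph{A note on Diophantine approximation (II)}, Mathematika \textbf{11} (1964), 50--58.

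\bibitem{DDOW24} B. Dong, S. Dupont, E.~M. O'Dorney, and W.~T. Waitkus, \emph{Raney transducers and the lowest point of the $p$-Lagrange spectrum}, arXiv:2409.15480.

\bibitem{Hal47} M. Hall, Jr., \emph{On the sum and product of continued fractions}, Ann. of Math. (2) \textbf{48} (1947), 966--993.

\bibitem{KSV03} M. Krivelevich, B. Sudakov, and V.~H. Vu, \emph{Covering codes with improved density}, IEEE Trans. Inform. Theory \textbf{49} (2003), 1812--1815.

\bibitem{LS97} J.~C. Lagarias and J.~O. Shallit, \emph{Linear fractional transformations of continued fractions with bounded partial quotients}, J. Th\'eor. Nombres Bordeaux \textbf{9} (1997), 267--279.

\bibitem{Pat76} S.~J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{PS10} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. \textbf{42} (2010), 295--300.

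\bibitem{Sch66} W.~M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{Ser85} C. Series, \emph{The modular surface and continued fractions}, J. London Math. Soc. (2) \textbf{31} (1985), 69--80.

\bibitem{Sul84} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. \textbf{153} (1984), 259--277.

\bibitem{Sul87} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

\bibitem{Ts26a} J. Tseng, \emph{$\delta$-Badly approximable numbers and ubiquitously losing sets}, arXiv:2605.06325.

\bibitem{Ts26b} J. Tseng, \emph{An arithmetic theory of simultaneous rational-translation Lagrange equality spectra}, arXiv:2611.27825.

\end{thebibliography}

\end{document}
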